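\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{subproof}
  {\begin{proof}[Subproof]\renewcommand{\qedsymbol}{$\lozenge$}}
  {\end{proof}}

\newcommand{\del}{\backslash}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\si}{\mathrm{si}}
\newcommand{\defin}{\textbf}

\title{A short proof of the criterion for triangle-roundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Triangle-roundedness asks whether a minor of a $3$-connected matroid can be
chosen so as to keep a prescribed triangle. Costalonga and Zhou gave a
criterion for it by describing the minor-minimal $3$-connected matroids $M$
that contain a triangle $T$ and have a minor isomorphic to a given
$3$-connected matroid $N$ with at least four elements. We give a short proof of
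their theorem that needs only Tutte's Linking Theorem and elementary matroid
theory. The proof gives slightly more: at most one element outside $T$ can be
removed from $M$ while keeping an $N$-minor, and none can if $M$ is binary.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $N$ be matroids. By an \defin{$N$-minor} of $M$ we mean a minor
isomorphic to $N$, and a matroid whose ground set contains $T$ is said to
\defin{use} $T$. A $(t+1)$-connected matroid $N$ is \defin{$t$-rounded} if, in
every $(t+1)$-connected matroid with an $N$-minor, every $t$-element set is
used by some $N$-minor. Other terminology follows Oxley~\cite{Oxley}.

The basic example is $U_{2,4}$, which is $1$-rounded by a theorem of
Bixby~\cite{Bixby} and $2$-rounded by a theorem of Seymour~\cite{Seymour1981}.
Seymour~\cite{Seymour1977,Seymour1985} also gave finite tests for both
properties.

This note concerns the variant in which the prescribed set is a triangle. A
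$3$-connected matroid $N$ is \defin{triangle-rounded} in a class if, whenever a
$3$-connected member of the class has an $N$-minor, each of its triangles is a
triangle of some $N$-minor. Asano, Nishizeki and Seymour~\cite{Asano}
established this for $F_7$ among binary matroids and for $M^*(K_{3,3})$ among
regular matroids. Reid~\cite{Reid} obtained further examples from a criterion
for binary matroids that requires the triangle to meet the given minor.
Costalonga and Zhou removed this requirement:

\begin{theorem}[{\cite[Theorem 2]{CZ}}]\label{binary}
Let $T$ be a triangle and $N$ a $3$-connected minor of a $3$-connected binary
matroid $M$. Then some $3$-connected minor $M'$ of $M$ has $T$ as a triangle
and has an $N$-minor that uses $E(M')-T$.
\end{theorem}

They applied this to show that $M(K_5)$ is triangle-rounded among regular
matroids. Theorem~\ref{binary} comes from their main
theorem~\cite[Theorem 3]{CZ}, which concerns arbitrary matroids and which we
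prove in the slightly stronger form below. With $N$ fixed, call an element $e$
of $M$ \defin{deletable} if $M\del e$ has an $N$-minor, \defin{contractible} if
$M/e$ has an $N$-minor, and \defin{removable} if it is deletable or
contractible.

\begin{theorem}\label{main}
Let $N$ be a $3$-connected matroid with $|E(N)|\ge4$, and let $M$ be a
$3$-connected matroid with an $N$-minor and a triangle $T$. Assume that no
$3$-connected proper minor of $M$ both uses $T$ and has an $N$-minor. Then
$r(M)-r(N)\le2$, and at most one element of $E(M)-T$ is removable. If $e$ is
such an element, then either
\begin{enumerate}
\item[(a)] $r(M)-r(N)=1$ and $r^*(M)-r^*(N)\in\{2,3\}$; the set $T\cup e$ is a
$4$-point line; $e$ is not deletable and is the only contractible element of
$M$; and $\si(M/e)$ is $3$-connected with an $N$-minor; or
\item[(b)] $r(M)-r(N)\in\{1,2\}$ and $r^*(M)-r^*(N)=2$; the set $T\cup e$ is a
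$4$-cocircuit; $e$ is not contractible; and $M\del A$ has no $N$-minor whenever
$A\subseteq T$ and $|A|\ge2$.
\end{enumerate}
\end{theorem}

All elements outside an $N$-minor are removable. So, for \emph{every} $N$-minor
$N'$ of $M$, either $E(M)-E(N')\subseteq T$, or $E(M)-E(N')\subseteq T\cup e$
and (a) or (b) holds. The statement in~\cite{CZ} asserts this for some $N'$,
and claims the uniqueness in (a) only among the elements $x$ for which
$\si(M/x)$ is $3$-connected.

The proof in~\cite{CZ}, the only earlier one we know, is a case analysis of
chains given by the Splitter Theorem, with wheels and whirls treated
separately. It also relies on Bixby's Lemma, on the triangle-roundedness of
$U_{2,4}$, and on seven results of Whittle, Wu and Costalonga. We need none of
these. Instead, we remove one element $e\notin T$ and keep an $N$-minor,
without trying to keep $3$-connectivity. By minimality, a $2$-separation now
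cuts $T$ off from the minor, and Tutte's Linking Theorem shows that the side
containing $T$ is exactly $T$. This identifies $e$ as the only element outside
$T$ in $\cl(T)\cup\cl^*(T)$, after which (a) and (b) are easy to read off.

Moving a triangle across a $3$-separation by linking is not a new idea:
Costalonga and Zhou do so for $3$-sums of regular matroids in the proof
of~\cite[Theorem 5]{CZ}. Our point is that linking also proves the criterion
itself. The three lemmas below are forms of known facts, proved here for
completeness. For Lemma~\ref{same}, compare the version of the Linking Theorem
due to Geelen, Gerards and Whittle~\cite{GGW}. For Lemmas~\ref{small}
and~\ref{transfer}, compare Geelen and van Zwam~\cite[Section 2]{GZ} and
Drummond and Semple~\cite[Lemma 2.13]{DS}.

Section~\ref{proofs} contains the proofs, and Section~\ref{sharp} gives two
small examples.

\section{Proofs}\label{proofs}

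The connectivity function of a matroid $K$ is
\begin{equation}\label{lambda}
\lambda_K(X)=r_K(X)+r_K(E(K)-X)-r(K)=r_K(X)+r^*_K(X)-|X|.
\end{equation}
It is unchanged by complementing $X$ or dualizing $K$, and $K$ is $3$-connected
if and only if $\lambda_K(X)\ge\min\{2,|X|,|E(K)-X|\}$ for all $X$. We use the
following elementary facts.
\begin{enumerate}
\item[(F1)] If $K'$ is a minor of $K$, then
$\lambda_{K'}(X\cap E(K'))\le\lambda_K(X)$.
\item[(F2)] If $e\notin X$, then $\lambda_{K/e}(X)\ge\lambda_K(X)-1$, with
equality only if $e\in\cl_K(X)$. The same holds with $K\del e$ and $\cl^*_K$ in
place of $K/e$ and $\cl_K$.
\item[(F3)] Let $K$ have an $N$-minor, where $N$ is simple and cosimple. If $f$
is in a circuit of size at most two, then $K\del f$ has an $N$-minor. If $f$ is
in a cocircuit of size at most two, then $K/f$ has an $N$-minor.
\end{enumerate}

\begin{theorem}[{Tutte's Linking Theorem~\cite{Tutte}; see
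\cite[Theorem 8.5.2]{Oxley}}]\label{linking}
If $X$ and $Y$ are disjoint subsets of $E(K)$, then $K$ has a minor $K'$ with
ground set $X\cup Y$ such that
$\lambda_{K'}(X)=\min\{\lambda_K(Z):X\subseteq Z\subseteq E(K)-Y\}$.
\end{theorem}

We write $K.B$ for $K/(E(K)-B)$.

\begin{lemma}\label{same}
Let $K'$ be a minor of $K$ that uses $B$.
\begin{enumerate}
\item[(a)] If $r_{K'}(B)=r_K(B)$, then $K'|B=K|B$. If $r^*_{K'}(B)=r^*_K(B)$,
then $K'.B=K.B$.
\item[(b)] If $\lambda_{K'}(B)=\lambda_K(B)$, then $K'|B=K|B$ and $K'.B=K.B$,
and $\lambda_{K'}(Y)=\lambda_K(Y)$ for all $Y\subseteq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K'=K/C\del D$. By submodularity, the difference
\[
r_K(Y)-r_{K'}(Y)=r_K(Y)+r_K(C)-r_K(Y\cup C)
\]
is non-negative and non-decreasing in $Y\subseteq B$. If it vanishes at $B$, it
therefore vanishes at every subset of $B$. The same holds for coranks, by
duality. This gives (a), and (b) follows by~\eqref{lambda}.
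\end{proof}

In the next two lemmas, $N'$ is a $3$-connected minor of $K$ with at least four
elements. Call a set $A$ \defin{$N'$-small} in $K$ if $\lambda_K(A)\le1$ and
$|A\cap E(N')|\le1$.

\begin{lemma}\label{small}
If $\lambda_K(A)\le1$, then $A$ or its complement is $N'$-small. If $A$ is
$N'$-small and $f\in\cl_K(A)\cup\cl^*_K(A)$, then $A\cup f$ is $N'$-small.
\end{lemma}

\begin{proof}
The first statement follows from (F1) and the $3$-connectivity of $N'$. For the
second, $\lambda_K(A\cup f)\le1$ by~\eqref{lambda}, and the complement of
$A\cup f$ is not $N'$-small because it contains at least two elements of $N'$.
\end{proof}

\begin{lemma}\label{transfer}
Let $A$ be $N'$-small in $K$, and let $B=E(K)-A$. If a minor $K'$ of $K$ uses
$B$ and $\lambda_{K'}(B)\ge1$, then $K'$ has a minor $N''\cong N'$ with
$E(N'')\cap B=E(N')\cap B$.
\end{lemma}

\begin{proof}
Some circuit $Z$ of $K'$ meets $B$ and has an element $a\notin B$. Contract
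$Z-(B\cup a)$ and delete the remaining elements outside $B\cup a$; then $a$ is
neither a loop nor a coloop. So we may assume that $E(K')=B\cup a$ and
$\lambda_{K'}(B)=\lambda_K(B)=1$. By Lemma~\ref{same}(b), $K'\del a=K|B$ and
$K'/a=K.B$.

Write $N'=K/C\del D$. Then $N'$ is a minor of $L=K/(C\cap A)\del(D\cap A)$.
Suppose first that $E(L)=B$. As $r(L)+r^*(L)=|B|=r_K(B)+r^*_K(B)-1$, we have
$r(L)=r_K(B)$ or $r^*(L)=r^*_K(B)$. By Lemma~\ref{same}(a), $L$ is $K|B$ or
$K.B$, so $N'$ itself is a minor of $K'$.

Otherwise, $E(L)=B\cup b$ with $b\in A\cap E(N')$, and $\lambda_L(B)=1$ by
(F1). Lemma~\ref{same}(b) gives $L\del b=K'\del a$ and $L/b=K'/a$. The rank
function of a matroid is determined by the deletion and the contraction of a
non-loop, so renaming $b$ as $a$ turns $L$ into $K'$.
\end{proof}

We now prove Theorem~\ref{main}, and then deduce Theorem~\ref{binary}.

\begin{proof}[Proof of Theorem~\ref{main}]
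We begin by restating the minimality of $M$ in terms of small sets.

\begin{claim}\label{c1}
If $K$ is a connected proper minor of $M$ that uses $T$, and $N'$ is an
$N$-minor of $K$, then some $N'$-small set of $K$ contains $T$.
\end{claim}

\begin{subproof}
We use induction on $|E(K)|$. By the minimality of $M$, the matroid $K$ has a
$2$-separation $(A,B)$. By Lemma~\ref{small}, we may take $A$ to be $N'$-small.
If $|A\cap T|\ge2$, then $T\subseteq\cl_K(A)$, and $A\cup T$ is $N'$-small by
the same lemma.

Otherwise, $T\subseteq B\cup a$ for some $a\in A$. As $K$ is connected,
Theorem~\ref{linking} gives a minor $K'$ on $B\cup a$ with
$\lambda_{K'}(B)=1$. Let $N''$ be the $N$-minor of $K'$ given by
Lemma~\ref{transfer}. For $X\subseteq B\cup a$, put $\widehat X=X\cup A$ if
$a\in X$, and $\widehat X=X$ otherwise. Then
\[
\lambda_{K'}(X)=\lambda_K(\widehat X)
\qquad\text{and}\qquad
|X\cap E(N'')|=|\widehat X\cap E(N')|.
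\]
Indeed, for $X\subseteq B$ this holds by Lemma~\ref{same}(b) and the choice of
$N''$, and the other case follows by taking complements. In particular, $K'$ is
connected. By induction, $T$ lies in an $N''$-small set $X$ of $K'$, and
$\widehat X$ is the required set.
\end{subproof}

The next claim is the main step.

\begin{claim}\label{c2}
Let $e\in E(M)-T$ and $K\in\{M/e,M\del e\}$, and let $N'$ be an $N$-minor of
$K$. Then $T$ is a maximal $N'$-small set of $K$.
\end{claim}

\begin{subproof}
As $M$ is $3$-connected, $K$ is connected, so some $N'$-small set of $K$
contains $T$ by Claim~\ref{c1}. Let $A$ be any such set. We must show that
$A=T$.

Put $B=E(K)-A$, and note that $|B|\ge3$. Thus $\lambda_M(Z)\ge2$ whenever
$T\subseteq Z\subseteq A$. Equality holds for $Z=T$ because $r_M(T)=2$, and for
$Z=A$ by (F2). By Theorem~\ref{linking}, there is a minor $M'=M/C\del D$ with
ground set $T\cup B\cup e$ such that
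$\lambda_{M'}(T)=\lambda_{M'}(B\cup e)=2$. Applying Lemma~\ref{same}(b) to $T$
and to $B\cup e$, we find that $T$ is a triangle of $M'$ and that
\begin{equation}\label{far}
\lambda_{M'}(Y)=\lambda_M(Y)\ge\min\{2,|Y|\}
\qquad\text{for all }Y\subseteq E(M')-T.
\end{equation}
So $T$ lies in one component of $M'$, and by~\eqref{far} there is no other
component.

The minor $K'=K/C\del D$ of $K$ is $M'/e$ or $M'\del e$, so
$\lambda_{K'}(B)=\lambda_{K'}(T)\ge1$ by (F2). By Lemma~\ref{transfer}, $K'$,
and hence $M'$, has an $N$-minor $N''$. No $N''$-small set of $M'$ contains
$T$, since its complement would have at least three elements and
violate~\eqref{far}. By Claim~\ref{c1}, $M'$ is not a proper minor of $M$.
Therefore $A=T$.
\end{subproof}

\begin{claim}\label{c3}
If $e\in E(M)-T$ is removable, then $\cl_M(T)\cup\cl^*_M(T)=T\cup e$. Moreover,
either $e\in\cl_M(T)$ and $e$ is not deletable, or $e\in\cl^*_M(T)$ and $e$ is
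not contractible.
\end{claim}

\begin{subproof}
Take any $K$ and $N'$ as in Claim~\ref{c2}. At least three elements of $N'$ lie
outside $T\cup e$, so $\lambda_M(T\cup e)\ge2=\lambda_M(T)>\lambda_K(T)$. By
(F2), $e\in\cl_M(T)$ if $e$ is contractible, and $e\in\cl^*_M(T)$ if $e$ is
deletable. It is not in both sets, as~\eqref{lambda} would then give
$\lambda_M(T\cup e)=1$. Finally, any element $f\ne e$ of
$\cl_M(T)\cup\cl^*_M(T)$ lies in $\cl_K(T)\cup\cl^*_K(T)$. So $T\cup f$ is
$N'$-small in $K$ by Lemma~\ref{small}, and $f\in T$ by Claim~\ref{c2}.
\end{subproof}

By Claim~\ref{c3}, at most one element outside $T$ is removable. Each $N$-minor
of $M$ can be written as $N'=M/C\del D$ with $C$ independent and $D$
coindependent, and then
\[
|C|=r(M)-r(N)\qquad\text{and}\qquad|D|=r^*(M)-r^*(N).
\]
If no element outside $T$ is removable, then $C\subseteq T$, so $|C|\le2$ and
we are done. Otherwise, let $e\notin T$ be removable, and choose $N'$ with
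$e\notin E(N')$. Then $e\in C\cup D\subseteq T\cup e$, and
$|(C\cup D)\cap T|\ge2$ by Claim~\ref{c2}. Claim~\ref{c3} leaves two cases, in
which we use (F3) freely.

\smallskip
\emph{Case 1: $e\in\cl_M(T)$ and $e$ is not deletable.}
By Claim~\ref{c3}, $T\cup e$ is a $4$-point line. No $t\in T$ is contractible,
since $e$ is in a parallel pair of $M/t$ and would be deletable. Hence $e$ is
the only contractible element, $C=\{e\}$, and $|D|\in\{2,3\}$.

Choose $S=\si(M/e)$ so that $N'$ is a spanning restriction of $S$. If $A$ is
$N'$-small in $S$, then $E(S)-A$ spans $S$, because $N'$ has no coloops. So
$\lambda_S(A)=r_S(A)\ge\min\{2,|A|\}$. By Lemma~\ref{small}, $S$ is
$3$-connected, and (a) holds.

\smallskip
\emph{Case 2: $e\in\cl^*_M(T)$ and $e$ is not contractible.}
Here $e\in D$, and there is a cocircuit $C^*$ with $e\in C^*\subseteq T\cup e$.
As $e$ is not contractible,
\begin{equation}\label{nodel}
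M\del A\text{ has no $N$-minor if }A\subseteq T\text{ and }|C^*-A|\le2.
\end{equation}
This covers all $A\subseteq T$ with $|A|\ge2$, so $|D\cap T|\le1$. If
$D\cap T=\emptyset$, then $C$ consists of two elements of $T$, and the third is
a loop of $N'$. Hence $|D|=2$ and $|C|\in\{1,2\}$.

If $C^*\ne T\cup e$, then, as $M$ is cosimple, $C^*=\{e,a,b\}$ for distinct
$a,b\in T$. Now $a$ is in a series pair of $M\del e$, and $b$ is in a parallel
pair of $M\del e/a$. So $M\del e/a\del b$ has an $N$-minor, which
contradicts~\eqref{nodel} for $A=\{b\}$. Thus $C^*=T\cup e$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{binary}]
Suppose that $|E(N)|\ge4$. Among the $3$-connected minors of $M$ that use $T$
and have an $N$-minor, let $M'$ be minimal. As $M'$ is simple, $T$ is a
triangle of $M'$. A binary matroid has no $4$-point line and no cocircuit
containing a triangle. So, by Theorem~\ref{main}, every $N$-minor of $M'$ uses
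$E(M')-T$.

If $|E(N)|\le3$ and $N\not\cong U_{1,3}$, then $N$ is isomorphic to a minor of
$U_{2,3}$, and we take $M'=M|T$.

Finally, let $N\cong U_{1,3}$.\footnote{For this case, the arXiv version
of~\cite{CZ} proposes a four-element minor. A binary matroid of that size is
not $3$-connected, so we use $M(K_4)$ instead.} Then $|E(M)|\ge4$, so $M$ is
simple and cosimple and, being binary, has rank at least three. Let $H$ be a
hyperplane containing $T$, and let $C^*=E(M)-H$. By Theorem~\ref{linking},
applied to $T$ and $C^*$, there is a set $I\subseteq H-T$ such that, in $M/I$,
the set $T$ has rank two and is spanned by $C^*$. Take $I$ maximal. Then $T$
spans the hyperplane $H-I$ of $M/I$, so $M/I$ has rank three and has a basis
$X\subseteq C^*$. By Lemma~\ref{same}(a), $T$ is a triangle of $M/I$. Thus
$M'=(M/I)|(T\cup X)$ is a simple binary matroid of rank three on six elements.
Hence $M'\cong M(K_4)$, which is $3$-connected, and $M'/T\cong U_{1,3}$.
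\end{proof}

\section{Sharpness}\label{sharp}

Constructions for both (a) and (b) are given in~\cite[Section 3]{CZ}. Eight
elements already suffice to show that the exceptional element can occur. Let
$N=U_{2,5}$, and obtain $M$ from $F_7$ by adding an element $e$ freely to a
line $T$. Then $M$ is $3$-connected of rank three, five lines pass through $e$,
and at most four pass through any other point. So every $N$-minor is a
restriction of $M/e$ containing the four elements outside $T\cup e$. As
$M\del e$ is binary, the only proper minor that uses $T$ and has an $N$-minor
is $M/e$, which is not $3$-connected. Thus Theorem~\ref{main} applies, and (a)
holds.

The bound on the number of removable elements needs $|E(N)|\ge4$. Take
$N=U_{1,3}$ and a triangle $T$ of $M=M(K_4)$. The $3$-connected proper minors
of $M$ have at most three elements, and a minor with ground set $T$ is
isomorphic to $U_{2,3}$ or has a loop. So $M$ is minimal. But contracting any
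triangle of $M$ gives an $N$-minor, so every element is removable.

\end{document}
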